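\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathrm E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}

\begin{document}

\title{Absolute continuity and support of copula martingale posteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The copula martingale posterior of Fong, Holmes and Walker (2023) is the law of the random limit of a sequence of predictive distributions. For the standard Gaussian update, this limit was known to have a density only when the correlation $\rho$ is smaller than $1/\sqrt3$. We prove that it has a density for every $\rho\in(0,1)$ and in every dimension, and that the predictive distributions converge to it in total variation. This settles a question left open by Garelli, Leisen, Pratelli and Rigo (2026). For arbitrary weights and time-dependent correlations bounded away from zero, we find a numerical series whose convergence makes the limit absolutely continuous and whose divergence makes it singular. For general copulas and weights of order $1/n$, a local $L\log L$ condition suffices. We then study the limit density of the Gaussian update, which undergoes a phase transition. In dimension one, with the standard weights and a normal initial density, it is positive and real analytic on the whole line if $\rho\le1/\sqrt2$, and it almost surely has compact support if $\rho>1/\sqrt2$.
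\end{abstract}

\section{Introduction}

Fix a strictly positive density $f_0$ on $\R$, weights $\alpha_n\in(0,1)$ and bivariate copula densities $c_n$. A sequence $(X_n)_{n\ge1}$ follows a \emph{copula prediction rule} if $X_1$ has density $f_0$ and, given $X_1,\dots,X_n$, the variable $X_{n+1}$ has density
\begin{equation}\label{rule1}
f_n(x)=f_{n-1}(x)\big[1-\alpha_n+\alpha_n\,c_n\big(F_{n-1}(x),F_{n-1}(X_n)\big)\big],
\end{equation}
where $F_{n-1}$ is the distribution function of $f_{n-1}$. The recursion is due to Hahn, Martin and Walker (2018). In its standard form $c_n$ is the Gaussian copula density with correlation $\rho\in(0,1)$, and
\begin{equation}\label{standard}
\alpha_n=\Big(2-\frac1n\Big)\frac1{n+1}.
\end{equation}
Each observation then reinforces a neighbourhood of itself, which shrinks as $\rho\uparrow1$. The rule is thus a smooth analogue of a P\'olya urn.

The sequence $(X_n)$ is in general not exchangeable. It is, however, conditionally identically distributed in the sense of Berti, Pratelli and Rigo (2004), because the predictive distributions $\mu_n(dx)=f_n(x)\,dx$ form a martingale. They therefore converge weakly, almost surely, to a random probability measure $\mu$. Fong, Holmes and Walker (2023) extended (\ref{rule1}) to $\R^d$ and made it the basis of a method of inference. One takes for $f_0$ a density fitted to the data, simulates the sequence, and uses the law of $\mu$, called the \emph{martingale posterior}, in place of a Bayesian posterior.

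The method is used for density estimation and for functionals of densities, such as the level-set clusterings of Li and Wade (2026). It is therefore a basic question whether $\mu$ has a density. By Theorem 1 of Berti, Pratelli and Rigo (2013), this is equivalent to the almost sure convergence of $\mu_n$ in total variation. To our knowledge, a positive answer was available in three cases:
\begin{itemize}
\item Gaussian copulas with $\rho<1/\sqrt3$ (Fong et al., 2023, Theorem 5);
\item $\sum_n\alpha_n<\infty$ (Garelli, Leisen, Pratelli and Rigo, 2026, Section 2.3);
\item $\sum_n\alpha_n^2<\infty$, with $f_0\in L^2$ and uniformly bounded $c_n$ (same reference).
\end{itemize}
Garelli et al.\ also show that the answer is negative for a fixed nondegenerate copula when $\alpha_n\not\to0$. Gaussian copula densities are unbounded and the weights (\ref{standard}) are not summable, so these results say nothing about the standard rule with $\rho\ge1/\sqrt3$. In their Section 3.2, Garelli et al.\ simulate this rule with $\rho=0.9$ and point out that its convergence in total variation is unknown.

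We solve the problem for all $\rho$ and all dimensions. For a fixed Gaussian copula, $\mu$ is absolutely continuous if $\sum_n\alpha_n^2<\infty$ and singular otherwise. In particular, the restriction $\rho<1/\sqrt3$ is unnecessary. There is nevertheless a critical correlation, and it concerns the support. For the weights (\ref{standard}), $\mu$ is equivalent to Lebesgue measure if and only if $\rho\le1/\sqrt2$.

The proofs follow the conditional distribution functions of $\mu_n$ at a single point. For absolute continuity we choose this point by size-biasing, as in Kahane and Peyri\`ere (1976) and Lyons, Pemantle and Peres (1995), and we use the predictable version of the criterion of Kakutani (1948). The criterion can be evaluated because, at the size-biased point, the vector of conditional distribution functions is exactly uniform at every time. For the support we keep the point fixed. Each conditional distribution function is then a reinforced process whose random weights are produced by the earlier coordinates. We condition on the entire sequence of weights, which preserves the martingale property. This device was used for randomly reinforced prediction rules by Bassetti, Crimaldi and Leisen (2010).

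Section \ref{sec2} defines the rules on $\R^d$ and gives criteria for general copulas. Section \ref{sec3} contains the exact dichotomy for Gaussian copulas and the analyticity of the limit density. Section \ref{sec4} deals with the support. Each of these sections includes examples. All proofs are in Section \ref{sec5}, and the standard results on which they rely are stated in the Appendix.

\section{Prediction rules whose limit has a density}\label{sec2}

We write $I=(0,1)$, $\lambda$ for Lebesgue measure, $x_{<j}=(x_1,\dots,x_{j-1})$ and $\|\nu-\nu'\|=\sup_B|\nu(B)-\nu'(B)|$. A \emph{copula density} is a Borel function $c:I^2\to[0,\infty)$ whose integral in either variable equals $1$ for every value of the other.

By a \emph{positive density} on $\R^d$ we mean a product $f(x)=\prod_{j=1}^d f(x_j\,|\,x_{<j})$ of Borel functions, the $j$-th being a strictly positive probability density in $x_j$ for each $x_{<j}$. Its \emph{Rosenblatt map} has coordinates $\int_{-\infty}^{x_j}f(t\,|\,x_{<j})\,dt$. This map is a Borel bijection from $\R^d$ onto $I^d$ which carries $f(x)\,dx$ to $\lambda$.

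Let $f_0$ be a positive density, let $\alpha_n\in(0,1)$, and let $c_{n,j}$, for $n\ge1$ and $1\le j\le d$, be copula densities. For $u,v\in I^d$ and $0\le j\le d$ put
\[
C_{n,j}(u,v)=\prod_{i\le j}c_{n,i}(u_i,v_i),\qquad
k_{n,j}=1-\alpha_n+\alpha_nC_{n,j},
\]
and abbreviate $C_n=C_{n,d}$ and $k_n=k_{n,d}$. In the rule of Fong et al.\ (2023), the conditional density of $X_{n+1}$ given $\F_n=\sigma(X_1,\dots,X_n)$ is
\begin{equation}\label{rule}
f_n(x)=f_{n-1}(x)\,k_n\big(T_{n-1}(x),V_n\big),\qquad V_n=T_{n-1}(X_n),
\end{equation}
where $T_{n-1}$ is the Rosenblatt map of $f_{n-1}$.

To see that $f_n$ is again a positive density, set
\[
w_{n,j}=\frac{\alpha_nC_{n,j-1}}{k_{n,j-1}}\in[0,1),\qquad
H_{n,j}(s,t)=\int_0^s c_{n,j}(s',t)\,ds'.
\]
The function $w_{n,j}$ depends only on $u_{<j}$ and $v_{<j}$, and
\begin{equation}\label{factor}
k_{n,j}/k_{n,j-1}=1-w_{n,j}+w_{n,j}\,c_{n,j}(u_j,v_j).
\end{equation}
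The update multiplies the $j$-th conditional density by this ratio, which has integral $1$ in $u_j$. It follows also that $T_n(x)=\Psi_n(T_{n-1}(x),V_n)$, where $\Psi_n$ has coordinates
\begin{equation}\label{psi}
\Psi_{n,j}(u,v)=(1-w_{n,j})\,u_j+w_{n,j}\,H_{n,j}(u_j,v_j).
\end{equation}

The variables $V_n$ are independent and uniform on $I^d$, and they generate $(\F_n)$. Hence $\mu_n(dx)=f_n(x)\,dx$ is a martingale. Its almost sure weak limit $\mu$ satisfies $\E[\mu(B)\,|\,\F_n]=\mu_n(B)$ for each Borel set $B$; see Berti et al.\ (2004).

We call the rule \emph{absolutely continuous} if, almost surely, $\mu\ll\lambda$ and $\|\mu_n-\mu\|\to0$. We call it \emph{singular} if $\mu\perp\lambda$ almost surely. The size of the $n$-th update at $u$ is measured by
\[
h_n(u)=\int_{I^d}\big(\sqrt{k_n(u,v)}-1\big)^2\,dv .
\]

\begin{theorem}\label{general}
(a) If $\sum_n\alpha_n^2<\infty$ and $\sum_n\int_Kh_n\,d\lambda<\infty$ for every compact $K\subset I^d$, then the rule is absolutely continuous.

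(b) Suppose that $h_n\ge b_n\,g$ for all $n$, where $g\ge0$ is a Borel function which is positive almost everywhere, $b_n\ge0$ and $\sum_nb_n=\infty$. Then the rule is singular.
\end{theorem}

We always have $h_n\le2\alpha_n$ and $h_n\le\alpha_n^2\sup C_n$. Thus part (a) contains both sufficient conditions of Garelli et al.\ (2026), and it requires no integrability of $f_0^2$.

\begin{cor}\label{fixed}
Suppose that $C_n=C$ does not depend on $n$.

(a) Assume that $\int_K\int_{I^d}C^2\,dv\,du<\infty$ for every compact $K\subset I^d$, and that $\int|C(u,v)-1|\,dv>0$ for almost every $u$. Then the rule is absolutely continuous if $\sum_n\alpha_n^2<\infty$, and singular otherwise.

(b) If $\alpha_n=O(1/n)$ and $\int_K\int_{I^d}C\log(1+C)\,dv\,du<\infty$ for every compact $K\subset I^d$, then the rule is absolutely continuous.

(c) If $\chi^2:=\iint(C-1)^2<\infty$ and $\sum_n\alpha_n^2<\infty$, then
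\[
\E\|\mu_n-\mu\|\le\Big(\frac{\chi^2}{2}\sum_{m>n}\alpha_m^2\Big)^{1/2}.
\]
\end{cor}

The next example shows that the logarithmic moment in (b) is sharp.

\begin{example}
Let $d=1$ and $\alpha_n=1/(n+1)$. Take $C(u,v)=p(u-v \bmod 1)$, where $p$ is a probability density on $[0,1)$. Then $h_n$ does not depend on $u$. Inequality (\ref{hell}) below gives
\[
6\sum_nh_n\ge\int_{\{p\ge3\}}\ \sum_{2\le m\le p-1}\frac{p-1}{m}\,d\lambda
\ge\int_{\{p\ge3\}}(p-1)\log\frac{p-1}2\,d\lambda .
\]
By Corollary \ref{fixed}(b) and Theorem \ref{general}(b), the rule is absolutely continuous if $\int p\log(1+p)<\infty$, and singular otherwise. $\Diamond$
\end{example}

\section{Gaussian prediction rules}\label{sec3}

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. For $\rho\in(0,1)$ write $\sigma=\sqrt{1-\rho^2}$, $z=\Phi^{-1}(u)$ and $y=\Phi^{-1}(v)$. The Gaussian copula density and its integral in the first variable are
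\begin{equation}\label{gauss}
c_\rho(u,v)=\frac{\varphi((z-\rho y)/\sigma)}{\sigma\varphi(z)}
=\frac{\varphi((y-\rho z)/\sigma)}{\sigma\varphi(y)},
\qquad
H_\rho(u,v)=\Phi\Big(\frac{z-\rho y}{\sigma}\Big).
\end{equation}
A rule is \emph{Gaussian} if $c_{n,j}=c_{\rho_{n,j}}$ for some numbers $\rho_{n,j}\in(0,1)$.

\begin{theorem}\label{dich}
Consider a Gaussian rule with $\inf_{n,j}\rho_{n,j}>0$, and put $\sigma_n=\prod_{j=1}^d(1-\rho_{n,j}^2)^{1/2}$. The rule is absolutely continuous if
\[
\sum_n\alpha_n\min\Big\{1,\frac{\alpha_n}{\sigma_n}\Big\}<\infty,
\]
and singular otherwise. For correlations which do not depend on $n$, the condition reduces to $\sum_n\alpha_n^2<\infty$.
\end{theorem}

\begin{example}[The standard rule]\label{exstandard}
Take the weights (\ref{standard}) and any fixed correlations $\rho_1,\dots,\rho_d\in(0,1)$. By Theorem \ref{dich}, the rule is absolutely continuous. Moreover, $\iint c_\rho^2=1/(1-\rho^2)$ and $\sum_{m>n}\alpha_m^2\le4/(n+1)$. Hence Corollary \ref{fixed}(c) gives
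\[
\E\|\mu_n-\mu\|\le\Big[\frac{2}{n+1}\Big(\prod_{j=1}^d\frac1{1-\rho_j^2}-1\Big)\Big]^{1/2}.
\]
In the case $d=1$, $\rho=0.9$ considered by Garelli et al.\ (2026), this bound is smaller than $3/\sqrt{n+1}$. $\Diamond$
\end{example}

\begin{example}[Shrinking bandwidths]
Keep the weights (\ref{standard}), and let $\sqrt{1-\rho_{n,j}^2}=(n+1)^{-\beta}$ with $\beta>0$. The rule is absolutely continuous for $\beta<1/d$ and singular for $\beta\ge1/d$. $\Diamond$
\end{example}

To describe the limit density we use the coordinates $u=T_0(x)$. For any rule (\ref{rule}), define
\[
U_0(u)=u,\qquad U_n(u)=\Psi_n(U_{n-1}(u),V_n),\qquad
D_n(u)=\prod_{m=1}^nk_m(U_{m-1}(u),V_m).
\]
Then $T_n=U_n\circ T_0$ and $f_n=f_0\cdot(D_n\circ T_0)$. Let $D=\limsup_nD_n$, and consider the random set
\[
G=\{u\in I^d:\ (U_n(u))_{n\ge0}\text{ stays in a compact subset of }I^d\}.
\]

\begin{theorem}\label{analytic}
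Consider a Gaussian rule with fixed correlations and $\sum_n\alpha_n^2<\infty$. The following statements hold almost surely.

(a) The set $G$ is open, and $D$ is strictly positive and real analytic on $G$.

(b) $D_n$ converges to $D$, with all its derivatives, uniformly on compact subsets of $G$.

(c) The function $f_\infty=f_0\cdot\big((D\,1_G)\circ T_0\big)$ is a density of $\mu$.
\end{theorem}

The map $T_0$ is real analytic when $f_0$ is normal, and also when $f_0$ is obtained from a normal density by finitely many Gaussian updates. In these cases $f_\infty$ is real analytic on the open set $\{f_\infty>0\}$, and $f_n\to f_\infty$ locally uniformly there, with all derivatives.

\section{The support of the limit}\label{sec4}

It remains to find out how large $G$ is. By (\ref{psi}), the question is whether a reinforced martingale in $I$ can converge to $0$ or to $1$. We first answer it for a scalar recursion. The weights may be irregular, since in the application they are random.

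\begin{proposition}\label{scalar}
Let $a>0$ and $\rho\in(0,1)$. Let $w_n\in(0,1)$ be numbers such that
\begin{equation}\label{weights}
\sup_n nw_n<\infty,\qquad \sum_{m\le n}w_m=a\log n+O(1),
\end{equation}
and put $\pi_n=\prod_{m\le n}(1-w_m)$. Given independent uniform variables $V_n$ on $I$, define
\[
S_0(u)=u,\qquad S_n(u)=(1-w_n)S_{n-1}(u)+w_nH_\rho(S_{n-1}(u),V_n).
\]

(a) If $a\rho^2\le1$, then for each $u\in I$ we have $\lim_nS_n(u)\in I$ almost surely.

(b) If $a\rho^2>1$, then almost surely there is $\delta>0$ such that $S_n(u)\le\pi_n$ and $1-S_n(1-u)\le\pi_n$ for all $n$ and all $u\in(0,\delta]$.
\end{proposition}

In the limiting case $\rho=1$, this recursion becomes the time-dependent P\'olya urn of Pemantle (1990). There, one colour may never be drawn if $a>1$. The same mechanism causes the failures of the two-armed bandit algorithm studied by Lamberton, Pag\`es and Tarr\`es (2004). When $\rho<1$, both sides of a point are reinforced at every step, and the threshold moves to $a=1/\rho^2$.

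\begin{theorem}\label{support}
Consider a Gaussian rule with fixed correlations $\rho_1,\dots,\rho_d$ and $\alpha_n=a/n+O(n^{-2})$, where $a>0$.

(a) If $a\rho_j^2\le1$ for every $j$, then $\mu$ is almost surely equivalent to $\lambda$.

(b) Suppose that $a\rho_j^2>1$ for some $j$. Then, almost surely, for almost every $x_{<j}$ there is $M<\infty$ such that $f_\infty(x)=0$ whenever $|x_j|>M$. In particular, $\mu$ is almost surely not equivalent to $\lambda$.

(c) Let $d=1$. Almost surely, $\{f_\infty>0\}$ is an open interval. It equals $\R$ if $a\rho^2\le1$. If $a\rho^2>1$, it is bounded and $\sup_n|X_n|<\infty$.
\end{theorem}

\begin{example}
In applications the simulation starts after $n_0$ observed data. The fitted density then plays the role of $f_0$, and the weights (\ref{standard}) are replaced by $\alpha_{n_0+n}=2/n+O(n^{-2})$. Thus $a=2$, and the critical correlation is $1/\sqrt2$ for every data set.

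Suppose that $d=1$ and $\rho>1/\sqrt2$. The martingale posterior is then concentrated on compactly supported densities, although its mean $f_0$ and all the approximations $f_n$ are positive everywhere. In particular, almost surely $\int f\log(f/f_\infty)=\infty$ for every strictly positive density $f$. $\Diamond$
\end{example}

\section{Proofs}\label{sec5}

We realize $(V_n)$ as the coordinate process on $\Omega=(I^d)^{\mathbb N}$, endowed with the product measure $P$. The letter $L$ denotes a finite constant whose value may change. Put $\psi(t)=\min\{t,t^2\}$. For every $k\ge0$,
\begin{equation}\label{hell}
\tfrac16\,\psi(|k-1|)\le(\sqrt k-1)^2\le\psi(|k-1|).
\end{equation}
Indeed, the middle term equals $(k-1)^2/(1+\sqrt k)^2$, and this denominator lies between $\max\{1,|k-1|\}$ and $6\max\{1,|k-1|\}$. We shall also use the identity
\begin{equation}\label{meanH}
\int_0^1H_{n,j}(s,t)\,dt=s ,
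\end{equation}
which follows from Fubini's theorem.

\subsection{Proofs of Section \ref{sec2}}

On $\Omega\times I^d$ let $\G_n$ be the $\sigma$-field generated by $u,V_1,\dots,V_n$. Define a probability measure $Q$ as follows: $u$ is uniform and, given $\G_{n-1}$, the variable $V_n$ has density $k_n(U_{n-1},\cdot)$. Here $U_n$ stands for $U_n(u)$. On $\G_n$, the density of $Q$ with respect to $P\otimes\lambda$ is $D_n$.

\begin{lemma}\label{spine}
Under $Q$, each $U_n$ is uniform on $I^d$. If $\sum_nh_n(U_{n-1})<\infty$ holds $Q$-almost surely, the rule is absolutely continuous and $dQ=D\,d(P\otimes\lambda)$. If this series diverges $Q$-almost surely, the rule is singular.
\end{lemma}

\begin{proof}
For every $\omega$ and every bounded Borel function $g$,
\[
\int_{I^d}g(U_n(u))D_n(u)\,du=\int_{\R^d}g(T_n(x))f_n(x)\,dx=\int_{I^d}g\,d\lambda .
\]
Integration with respect to $P$ proves the first assertion.

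Under $P\otimes\lambda$, the conditional expectation of $\sqrt{D_n/D_{n-1}}$ given $\G_{n-1}$ is $1-h_n(U_{n-1})/2$. We may therefore apply Theorem \ref{kls}.

In the convergent case it gives $dQ=D\,d(P\otimes\lambda)$, so that $\E\int D\,d\lambda=1$. Almost surely, $D_n\to D$ almost everywhere, and $\int D\,d\lambda\le1$ by Fatou's lemma. Thus $\int D\,d\lambda=1$ almost surely. By Scheff\'e's lemma, $f_n\to f_0\cdot(D\circ T_0)$ in $L^1(\R^d)$ almost surely, and the rule is absolutely continuous.

In the divergent case, $D=0$ almost everywhere for $P\otimes\lambda$. Let $p(\omega,x)$ be a jointly measurable density, with respect to $\mu_0$, of the absolutely continuous part of $\mu$. Such a version is obtained by differentiating along dyadic cubes. For $A\in\F_n$ and $B$ in the Borel $\sigma$-field $\mathcal B$ of $\R^d$,
\[
\int_{A\times B}p\,d(P\otimes\mu_0)\le\E[1_A\,\mu(B)]
=\int_{A\times B}D_n\circ T_0\,d(P\otimes\mu_0).
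\]
Hence the conditional expectation of $p$ given $\F_n\otimes\mathcal B$ is at most $D_n\circ T_0$. Letting $n\to\infty$ gives $p\le D\circ T_0=0$ almost everywhere. Since $\mu_0$ is equivalent to $\lambda$, the rule is singular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
(a) We show that, under $Q$, the sequence $(U_n)$ stays away from the boundary of $I^d$. Fix $j$, and write $W_n=w_{n,j}(U_{n-1},V_n)$ and
\[
\Delta_n=U_{n,j}-U_{n-1,j}=W_n\big(H_{n,j}(U_{n-1,j},V_{n,j})-U_{n-1,j}\big).
\]
Clearly $\Delta_n^2\le W_n^2$. Condition on $\G_{n-1}$ and on the first $j-1$ coordinates of $V_n$. By (\ref{factor}), the conditional $Q$-density of $V_{n,j}$ is $1-W_n+W_nc_{n,j}(U_{n-1,j},\cdot)$. By (\ref{meanH}), the conditional mean of $\Delta_n$ is then
\[
W_n^2\int_0^1\big(H_{n,j}(U_{n-1,j},t)-U_{n-1,j}\big)\,c_{n,j}(U_{n-1,j},t)\,dt ,
\]
whose absolute value is at most $W_n^2$.

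Next we bound $W_n^2$. Take $n$ so large that $\alpha_n\le1/2$, and let $k=k_{n,j-1}(U_{n-1},\cdot)\ge1/2$. This is the $Q$-density of the first $j-1$ coordinates of $V_n$ given $\G_{n-1}$. Since $(k-1)^2/k\le6(\sqrt k-1)^2$, we get
\begin{equation}\label{wbound}
\begin{split}
\E_Q[W_n^2\,|\,\G_{n-1}]=\int\frac{(k-1+\alpha_n)^2}{k}\,dv
&\le12\int(\sqrt k-1)^2\,dv+4\alpha_n^2\\
&\le12\,h_n(U_{n-1})+4\alpha_n^2 .
\end{split}
\end{equation}
The last step is Jensen's inequality, because $k_{n,j-1}$ is the integral of $k_n$ in $v_j,\dots,v_d$ and $t\mapsto(\sqrt t-1)^2$ is convex.

Fix $\varepsilon\in(0,1/4)$ and $K=[\varepsilon,1-\varepsilon]^d$. For large $m$ put
\[
\tau=\inf\{n\ge m:U_n\notin K\},\qquad
\eta_m=\sum_{n>m}\Big(12\int_Kh_n\,d\lambda+4\alpha_n^2\Big).
\]
By assumption $\eta_m\to0$. Since $U_{n-1}$ is uniform, (\ref{wbound}) gives $\E_Q\sum_{m<n\le\tau}W_n^2\le\eta_m$. Split $\sum\Delta_n$ into its predictable part and its martingale part, and apply Doob's inequality to the latter. This yields
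\[
\E_Q\sup_{n\ge m}|U_{n\wedge\tau,j}-U_{m,j}|\le\eta_m+2\sqrt{\eta_m}.
\]
Moreover, $U_m\in[2\varepsilon,1-2\varepsilon]^d$ with probability at least $1-4d\varepsilon$. Therefore
\[
Q(\tau<\infty)\le4d\varepsilon+d\,(\eta_m+2\sqrt{\eta_m})/\varepsilon .
\]
The series $\sum_n(1_Kh_n)(U_{n-1})$ has finite mean, so $\sum_nh_n(U_{n-1})<\infty$ almost surely on $\{\tau=\infty\}$. Let $m\to\infty$ and then $\varepsilon\to0$. We find that this series converges $Q$-almost surely, and Lemma \ref{spine} applies. The same limit also shows that
\begin{equation}\label{QG}
Q(u\in G)=1 .
\end{equation}

(b) We use the argument of Jeulin's lemma (Jeulin, 1980). Fix $M<\infty$, let $B=\{\sum_nh_n(U_{n-1})\le M\}$, and suppose that $Q(B)>0$. Choose $\delta>0$ with $\lambda(g<\delta)\le Q(B)/2$. As $U_{n-1}$ is uniform, $\E_Q[1_B\,g(U_{n-1})]\ge\delta Q(B)/2$ for every $n$. Hence
\[
M\ge\sum_nb_n\,\E_Q[1_B\,g(U_{n-1})]=\infty,
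\]
a contradiction. Thus the series diverges $Q$-almost surely, and Lemma \ref{spine} applies again.
\end{proof}

\begin{proof}[Proof of Corollary \ref{fixed}]
(a) We have $\psi(\alpha t)\ge\alpha^2\psi(t)$ for $\alpha\in(0,1)$. Thus (\ref{hell}) gives
\[
\frac{\alpha_n^2}{6}\int\psi(|C(u,v)-1|)\,dv\le h_n(u)\le\alpha_n^2\int(C(u,v)-1)^2\,dv ,
\]
and both assertions follow from Theorem \ref{general}.

(b) For $s\ge1$ we have
\[
\sum_n\psi(s/n)=\sum_{n\le s}\frac sn+\sum_{n>s}\frac{s^2}{n^2}\le s(3+\log s),
\]
while for $s<1$ the sum is at most $2$. Hence $\sum_n\psi(\alpha_n|C-1|)\le L(1+C\log(1+C))$. Now use (\ref{hell}) and Theorem \ref{general}(a).

(c) The rule is absolutely continuous by the upper bound in (a). Under $Q$, the pair $(U_{m-1},V_m)$ has density $k_m$. Thus, for $N>n$,
\[
\E\int f_N\log\frac{f_N}{f_n}\,d\lambda
=\E_Q\log\frac{D_N}{D_n}
=\sum_{m=n+1}^N\iint k_m\log k_m
\le\chi^2\sum_{m>n}\alpha_m^2 ,
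\]
where we used $\log k\le k-1$ and $\iint k_m=1$. Pinsker's and Jensen's inequalities give the stated bound for $\E\|\mu_N-\mu_n\|$. It remains to let $N\to\infty$.
\end{proof}

\subsection{Proofs of Section \ref{sec3}}

\begin{proof}[Proof of Theorem \ref{dich}]
Put $b_n=\alpha_n\min\{1,\alpha_n/\sigma_n\}$, and note that $b_n\ge\alpha_n^2$.

The first expression in (\ref{gauss}) gives $c_\rho(u,v)\le e^{z^2/2}/\sigma$. Hence, for $u$ in a compact set $K$, we have $C_n\le L_K/\sigma_n$, and so $\int(C_n-1)^2dv\le L_K/\sigma_n$. We also have $\int|C_n-1|\,dv\le2$. By (\ref{hell}),
\[
h_n(u)\le\min\{2\alpha_n,\ L_K\alpha_n^2/\sigma_n\}\le(2+L_K)\,b_n\qquad(u\in K).
\]
If $\sum_nb_n<\infty$, Theorem \ref{general}(a) applies.

For the converse, let $r=\inf_{n,j}\rho_{n,j}$ and fix $u$. By the second expression in (\ref{gauss}), under the probability $C_n(u,v)\,dv$ the variables
\[
\xi_j=\big(\Phi^{-1}(v_j)-\rho_{n,j}\Phi^{-1}(u_j)\big)\big/\sqrt{1-\rho_{n,j}^2}
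\]
are independent and standard normal, and $C_n\ge\sigma_n^{-1}\exp(-\sum_j\xi_j^2/2)$. Also $\sigma_n^{-1}\ge e^{dr^2/2}$. On the set $A=\{v:\max_j|\xi_j|\le r/2\}$ we thus have
\[
C_n\ge e^{-dr^2/8}/\sigma_n\ge e^{3dr^2/8}>1 .
\]
Consequently there is $\delta\in(0,1)$, depending only on $d$ and $r$, such that $\int_AC_n\,dv\ge\delta$ and $C_n-1\ge\delta\max\{C_n,1/\sigma_n\}$ on $A$. By (\ref{hell}),
\[
6h_n(u)\ge\int_A\alpha_n\delta\,C_n\min\{1,\delta\alpha_n/\sigma_n\}\,dv\ge\delta^3b_n .
\]
If $\sum_nb_n=\infty$, Theorem \ref{general}(b) applies.
\end{proof}

Theorem \ref{analytic} requires control of all starting points at once. For $n\ge m$, let $U^m_n$ and $D^m_n$ be defined like $U_n$ and $D_n$, but using only the updates $m+1,\dots,n$. Thus
\begin{equation}\label{flow}
U_n=U_n^m\circ U_m,\qquad D_n=D_m\cdot(D_n^m\circ U_m).
\end{equation}
For $\varepsilon\in(0,1/2)$ and $r>0$, let $K_r$ be the set of $u\in\mathbb C^d$ such that $\varepsilon-r\le\operatorname{Re}u_j\le1-\varepsilon+r$ and $|\operatorname{Im}u_j|\le r$ for all $j$. The proof of the next lemma uses moment estimates of the kind familiar for stochastic flows; see Kunita (1990).

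\begin{lemma}\label{tail}
Under the assumptions of Theorem \ref{analytic}, for each $\varepsilon$ there is $r\in(0,\varepsilon/3)$ with the following property. Almost surely, for some $m$, the functions $U_n^m$ and $\log D_n^m$, $n\ge m$, extend holomorphically to the interior of $K_r$ and converge there locally uniformly, and the extensions of $U_n^m$ take values in $K_{2r}$.
\end{lemma}

\begin{proof}
The function $\Phi^{-1}$ extends holomorphically to a neighbourhood of $[\varepsilon,1-\varepsilon]$. The entire functions $\varphi$ and $\Phi$ are bounded on horizontal strips. By (\ref{gauss}), we can therefore choose $r$ so that $c_{\rho_j}(u_j,v_j)$ and $H_{\rho_j}(u_j,v_j)$ are holomorphic in $u$ near $K_{3r}$ and bounded there, uniformly in $v$. By analytic continuation, their integrals in $v_j$ are still $1$ and $u_j$.

Since $\alpha_n\to0$, for all large $n$ we can write, on $K_{3r}$,
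\[
\big(\Psi_n(u,v)-u,\ \log k_n(u,v)\big)=\alpha_nA(u,v)+\alpha_n^2B_n(u,v).
\]
Here $A$ and $B_n$ take values in $\mathbb C^{d+1}$, are holomorphic in $u$, and are bounded uniformly in $u,v,n$. The coordinates of $A$ are
\[
\big(H_{\rho_j}(u_j,v_j)-u_j\big)\prod_{i<j}c_{\rho_i}(u_i,v_i)\quad(1\le j\le d),
\qquad \prod_{i\le d}c_{\rho_i}(u_i,v_i)-1 ,
\]
so that $\int A(u,v)\,dv=0$.

Multiply $A$ and $B_n$ by a smooth function of $u$ which equals $1$ on $K_{2r}$ and is supported in the interior of $K_{3r}$. By Cauchy's estimates, the resulting functions $\tilde A$ and $\tilde B_n$ are bounded and Lipschitz on $\mathbb C^d$, uniformly in $v$ and $n$. For large $m$, set $Z_m(u)=0$ and
\[
Z_n(u)=Z_{n-1}(u)+(\alpha_n\tilde A+\alpha_n^2\tilde B_n)\big(u+Z'_{n-1}(u),V_n\big),
\]
where $Z'$ denotes the first $d$ coordinates of $Z$. For fixed $u$, the terms with $\tilde A$ form a martingale bounded in $L^2$, and the other terms are absolutely summable. Thus $Z_n(u)$ converges almost surely.

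Fix $p>2d$ and $N>m$, and assume $\eta_m:=\sum_{n>m}\alpha_n^2\le1$. Let $J(u,u')$ be the $L^p$ norm of $\max_{m\le n\le N}|Z_n(u)-Z_n(u')|$. The Burkholder--Davis--Gundy and Minkowski inequalities give
\[
J(u,u')\le L\sqrt{\eta_m}\,\big(|u-u'|+J(u,u')\big),\qquad
\Big\|\max_{m\le n\le N}|Z_n(u)|\Big\|_p\le L\sqrt{\eta_m},
\]
with $L$ independent of $m$ and $N$. Since $J$ is finite, for large $m$ we obtain $J(u,u')\le2L\sqrt{\eta_m}\,|u-u'|$. Apply Theorem \ref{kolm} to $(Z_m,\dots,Z_N)$ with the maximum norm, and let $N\to\infty$. This gives
\[
\E\sup_{u\in K_r}\ \sup_{n\ge m}|Z_n(u)|\le L\sqrt{\eta_m}\longrightarrow0\qquad(m\to\infty).
\]

Almost surely, then, this supremum is smaller than $r$ for some $m$. For that $m$, trajectories starting in $K_r$ remain in $K_{2r}$, where the cutoff has no effect. Hence $Z_n(u)$ is a holomorphic extension of $(U_n^m(u)-u,\log D_n^m(u))$. These functions are uniformly bounded and converge on a countable dense set. By Montel's theorem they converge locally uniformly.
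\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
We work on the event where Lemma \ref{tail} holds for all rational $\varepsilon$. Let $u\in G$. Choose $\varepsilon$ so that $U_n(u)\in[\varepsilon,1-\varepsilon]^d$ for all $n$, and let $r$ and $m$ be given by the lemma.

The functions $U_m$ and $D_m$ are real analytic on $I^d$. They therefore extend holomorphically to a complex neighbourhood $O$ of $u$, and we may assume that $U_m$ maps $O$ into the interior of $K_r$. By (\ref{flow}), the trajectory of each real point of $O$ stays in $K_{2r}\cap\R^d$ after time $m$. This set is a compact subset of $I^d$, so all these points belong to $G$.

Again by (\ref{flow}), $D_n$ converges locally uniformly on $O$ to the product of $D_m$ and the exponential of a holomorphic function. This proves (a) and, by Cauchy's estimates, (b).

Finally, $dQ=D\,d(P\otimes\lambda)$ and (\ref{QG}) imply that $\int_{I^d\setminus G}D\,d\lambda=0$ almost surely. Since $f_0\cdot(D\circ T_0)$ is a density of $\mu$, this proves (c).
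\end{proof}

\subsection{Proofs of Section \ref{sec4}}

Let $V$ be uniform on $I$, and put $R(u)=H_\rho(u,V)/u$. This variable has mean $1$. The next lemma expresses the fact that, for small $u$, the mean is carried by values of $R(u)$ of size about $u^{-\rho^2}$.

\begin{lemma}\label{moments}
(a) For each $\gamma>\rho^2$ there are $t\in(0,1)$ and $L$ such that $\E[R(u)^{1+t}]\le Lu^{-t\gamma}$ for all $u\in I$.

(b) For each $\gamma\in(0,\rho^2)$ there are $t\in(0,1)$ and $L$ such that $\E[R(u)^{1-t}]\le Lu^{t\gamma}$ for all $u\in I$.

(c) For each $c>0$ we have $\inf_{u\in I}\E\min\{R(u),\,c\,u^{-\rho^2}\}>0$.
\end{lemma}

\begin{proof}
Since $\E R(u)=1$ and $R(u)\le1/u$, it is enough to consider small $u$. Let $z=\Phi^{-1}(u)<0$ and $Y=\Phi^{-1}(V)$. We shall use the Mills ratio bound
\begin{equation}\label{mills}
u\ge\varphi(z)/(1+|z|).
\end{equation}

Let $p>0$ and $q=1+(p-1)\rho^2=\sigma^2+p\rho^2$. For all real $x$ and all $\theta\ge0$ we have $\Phi(x)\le e^{\theta x+\theta^2/2}$. Hence
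\[
\E[H_\rho(u,V)^p]\le\exp\Big(\frac{p\theta z}{\sigma}+\frac{pq\theta^2}{2\sigma^2}\Big).
\]
The choice $\theta=-\sigma z/q$ gives the bound $\exp(-pz^2/(2q))$. By (\ref{mills}), for each $\delta>0$,
\[
\E[R(u)^p]\le L\,u^{p/q-p-\delta}=L\,u^{-(p-1)p\rho^2/q-\delta}.
\]
As $p\to1$, we have $p\rho^2/q\to\rho^2$. Taking $p=1\pm t$ with $t$ small, and then $\delta$ small, proves (a) and (b).

For (c), let $B=\{Y\ge\rho z+1\}$. On $B$,
\[
H_\rho(u,V)\le\Phi(\sigma z-\rho/\sigma)\le\exp(-\sigma^2z^2/2-\rho|z|).
\]
By (\ref{mills}), this is at most $c\,u^{\sigma^2}$ when $u$ is small. Thus $R(u)\le c\,u^{-\rho^2}$ on $B$.

Now let $Z$ and $\xi$ be independent standard normal variables, and realize $Y$ as $\rho Z+\sigma\xi$. Then $H_\rho(u,V)=P(Z\le z\,|\,Y)$, and so
\[
\E[R(u)1_B]=P\big(\rho(Z-z)+\sigma\xi\ge1\,\big|\,Z\le z\big).
\]
Given $Z\le z$, the difference $Z-z$ tends to $0$ in probability as $z\to-\infty$. The last expression therefore converges to $P(\sigma\xi\ge1)>0$.
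\end{proof}

\begin{proof}[Proof of Proposition \ref{scalar}]
Since $H_\rho(1-u,1-v)=1-H_\rho(u,v)$, it suffices to treat the endpoint $0$. Let $A=\sup_nnw_n$. By (\ref{weights}), the sequence $n^a\pi_{n-1}$ is bounded away from $0$ and from $\infty$.

Fix $u$, and write $S_n=S_n(u)$ and $R_n=H_\rho(S_{n-1},V_n)/S_{n-1}$. The sequence $(S_n)$ is a bounded martingale by (\ref{meanH}), and
\begin{equation}\label{product}
S_n=u\prod_{m\le n}\big(1+w_m(R_m-1)\big)
=u\,\pi_n\prod_{m\le n}\Big(1+\frac{w_mR_m}{1-w_m}\Big).
\end{equation}

(a) We first claim that there is $b\in(0,1/\rho^2)$ such that, almost surely,
\begin{equation}\label{lower}
S_n\ge n^{-b}\qquad\text{for all large }n .
\end{equation}
By (\ref{product}) we have $S_n\ge u\pi_n$, which proves the claim if $a\rho^2<1$.

Suppose that $a\rho^2=1$. The bound $S_{n-1}\ge u\pi_{n-1}$ then gives a constant $c>0$ such that $n\ge c\,S_{n-1}^{-\rho^2}$ for all $n$. Put $\zeta_n=w_n\min\{R_n,n\}\in[0,A]$. By Lemma \ref{moments}(c), there is $\kappa>0$ such that
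\[
\kappa w_n\le\E[\zeta_n\,|\,\F_{n-1}]\le w_n .
\]
In particular $\E\zeta_n^2\le A^2/n$. The series $\sum_{n\ge2}(\zeta_n-\E[\zeta_n|\F_{n-1}])/\log n$ is thus a martingale bounded in $L^2$, and it converges almost surely. Kronecker's lemma and (\ref{weights}) give
\[
\liminf_n\frac1{\log n}\sum_{m\le n}\zeta_m\ge\kappa a .
\]
The $m$-th factor of the last product in (\ref{product}) is at least $1+\zeta_m$, and $\log(1+\zeta_m)\ge\zeta_m/(1+A)$. Hence
\[
\liminf_n\frac{\log S_n}{\log n}\ge-a+\frac{\kappa a}{1+A}>-\frac1{\rho^2}.
\]
This proves (\ref{lower}) in the critical case too.

Now choose $\gamma\in(\rho^2,1/b)$, and take $t$ from Lemma \ref{moments}(a). The martingale differences $\xi_n=w_n(R_n-1)$ satisfy
\[
\E[\,|\xi_n|^{1+t}\,|\,\F_{n-1}]\le L\,n^{-1-t}S_{n-1}^{-t\gamma}.
\]
By (\ref{lower}) and $b\gamma<1$, these bounds are almost surely summable. By Theorem \ref{chow}, the series $\sum_n\xi_n$ and $\sum_n|\xi_n|^{1+t}$ converge almost surely, and hence so does $\sum_n\xi_n^2$. Since $\xi_n>-1$, the product $\prod_n(1+\xi_n)$ has a strictly positive limit. By (\ref{product}), $\lim_nS_n>0$ almost surely.

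(b) Choose $\gamma\in(1/a,\rho^2)$, and take $t$ from Lemma \ref{moments}(b). Let $\tau=\inf\{n:S_n>\pi_n\}$. On $\{\tau\ge n\}$ we have $S_{n-1}\le Ln^{-a}$. Moreover, $w_n/(1-w_n)\le L/n$, and $\log(1+x)\le x^{1-t}/(1-t)$ for $x\ge0$. It follows that
\[
\E\sum_{n\le\tau}\log\Big(1+\frac{w_nR_n}{1-w_n}\Big)
\le L\sum_{n\ge1}n^{-(1-t)-at\gamma}=:L_0 .
\]
The constant $L_0$ is finite because $a\gamma>1$, and it does not depend on $u$.

On $\{\tau<\infty\}$, the sum inside the expectation exceeds $\log(1/u)$, by (\ref{product}). Its terms are nonnegative, so
\[
P\big(S_n(u)\le\pi_n\text{ for all }n\big)\ge1-\frac{L_0}{\log(1/u)}.
\]
Letting $u\downarrow0$ along a sequence, we see that almost surely this event occurs for some $u=\delta$. Each map $u\mapsto S_n(u)$ is increasing, so it also occurs for every $u\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{support}]
Fix $j$ and $u_{<j}$, and let $\mathcal H=\sigma(V_{n,i}:n\ge1,\ i<j)$. The first $j-1$ coordinates of $U_n(u)$ are $\mathcal H$-measurable and depend on $u$ only through $u_{<j}$. The same is true of
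\[
Y_n=C_{n,j-1}(U_{n-1}(u),V_n),\qquad W_n=\frac{\alpha_nY_n}{1+\alpha_n(Y_n-1)}\in(0,1).
\]
Let $\Gamma\in\mathcal H$ be the event that these $j-1$ coordinates stay in a compact subset of $I^{j-1}$. For $j=1$ we take $\Gamma=\Omega$.

We check that $(W_n)$ satisfies (\ref{weights}) almost surely on $\Gamma$. The bound $c_\rho\le e^{z^2/2}/\sigma$ gives $Y_n\le M_{n-1}$, where $M_{n-1}$ is $\F_{n-1}$-measurable and $\sup_nM_n<\infty$ on $\Gamma$. Also $\E[Y_n|\F_{n-1}]=1$, so that $\E[(Y_n-1)^2|\F_{n-1}]\le M_{n-1}$. By Theorem \ref{chow}, the series $\sum_n\alpha_n(Y_n-1)$ converges almost surely on $\Gamma$. On that event we have $W_n=\alpha_nY_n+O(n^{-2})$, and (\ref{weights}) follows.

The sequence $(V_{n,j})_n$ is independent of $\mathcal H$. By (\ref{psi}), conditionally on $\mathcal H$ the process $U_{n,j}(u)$, as a function of $u_j$, is the recursion of Proposition \ref{scalar} with weights $W_n$ and correlation $\rho_j$. We can thus apply that proposition on $\Gamma$.

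(a) Fix $u$. Induction on $j$, using Proposition \ref{scalar}(a), shows that every coordinate of $U_n(u)$ converges almost surely to a point of $I$. Hence $P(u\in G)=1$, and Fubini's theorem gives $\lambda(G)=1$ almost surely. By Theorem \ref{analytic}, $f_\infty>0$ almost everywhere.

(b) Let $a\rho_j^2>1$ and fix $u_{<j}$. Outside $\Gamma$, no point with these first coordinates belongs to $G$. On $\Gamma$, Proposition \ref{scalar}(b) gives almost surely a number $\delta>0$ such that $U_{n,j}(u)$ tends to $0$ or to $1$ whenever $u_j\notin(\delta,1-\delta)$.

By Fubini's theorem, almost surely, for almost every $u_{<j}$ there is $\delta>0$ such that $u\notin G$ whenever $u_j\notin(\delta,1-\delta)$. The first $j-1$ coordinates of $T_0$ form the Rosenblatt map of a positive density, which preserves null sets in both directions. The $j$-th coordinate of $T_0$ tends to $0$ as $x_j\to-\infty$ and to $1$ as $x_j\to+\infty$. The assertion now follows from the definition of $f_\infty$.

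(c) For $d=1$ the maps $U_n$ are increasing, so $G$ is an interval. It is open and nonempty by Theorem \ref{analytic}, and $\{f_\infty>0\}=T_0^{-1}(G)$. If $a\rho^2\le1$, then $G$ has full measure and must equal $I$. If $a\rho^2>1$, then $T_0^{-1}(G)$ is bounded by (b).

In the latter case, Proposition \ref{scalar}(b) gives almost surely an integer $M$ such that $\mu_n(|x|>M)\le2\pi_n$ for all $n$. These bounds are summable, since $a>1$. Applying the first part of Theorem \ref{chow} to the indicators of $\{|X_n|>M\}$, for each integer $M$, we conclude that $\sup_n|X_n|<\infty$ almost surely.
\end{proof}

\appendix
\section{Appendix}

The following known results were used in the proofs. The first is due to Kabanov, Liptser and Shiryaev.

\begin{theorem}[Shiryaev, 1996, Chapter VII, Section 6]\label{kls}
Let $(\G_n)$ be a filtration, and let $P'$ and $Q$ be probability measures on $\bigvee_n\G_n$. Suppose that on $\G_n$ the measure $Q$ has a strictly positive density $D_n$ with respect to $P'$, with $D_0=1$. Put $D=\limsup_nD_n$ and
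\[
\Sigma=\sum_{n\ge1}\Big(1-\E_{P'}\big[\sqrt{D_n/D_{n-1}}\;\big|\,\G_{n-1}\big]\Big).
\]
Then $Q\ll P'$ if and only if $Q(\Sigma<\infty)=1$, and in that case $dQ=D\,dP'$. Also, $Q\perp P'$ if and only if $Q(\Sigma=\infty)=1$, and in that case $P'(D=0)=1$.
\end{theorem}

\begin{theorem}[Hall and Heyde, 1980, Chapter 2]\label{chow}
Let $(\xi_n)$ be adapted to $(\F_n)$, let $1\le p\le2$, and let $B=\{\sum_n\E[|\xi_n|^p\,|\,\F_{n-1}]<\infty\}$. Then $\sum_n|\xi_n|^p<\infty$ almost surely on $B$. If the $\xi_n$ are martingale differences, then $\sum_n\xi_n$ converges almost surely on $B$ (Chow's theorem).
\end{theorem}

\begin{theorem}[Kolmogorov's criterion; Kunita, 1990, Section 1.4]\label{kolm}
Let $Z$ be a continuous random field on a compact box $K\subset\R^k$, with values in a separable Banach space, and let $p>k$. Suppose that $\|Z(u)\|_p\le M$ and $\|Z(u)-Z(u')\|_p\le M|u-u'|$ for all $u,u'\in K$. Then $\E\sup_K|Z|\le LM$, where $L$ depends only on $p$ and $K$.
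\end{theorem}

\end{document}
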